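\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Mean curvature flow of homogeneous submanifolds]{Mean curvature flow of homogeneous submanifolds of symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the mean curvature flow of every extrinsically homogeneous submanifold of every symmetric space of noncompact type, and we classify the homogeneous solitons.
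\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a connected Lie group of isometries of a Riemannian manifold. Its orbits are the homogeneous submanifolds. The mean curvature flow moves an orbit $S$ through a family $S_t$ of orbits, and the minimal orbits are its rest points. We call the flow \emph{immortal} if it exists for all $t\geq0$. We call $S$ a \emph{soliton} if every $S_t$ is congruent to $S$.

In this paper we describe this dynamical system in all symmetric spaces of noncompact type, with no assumption on the rank, the codimension or the group. It turns out that topology alone decides the fate of the flow.

\begin{theorem}\label{th:short}
Let $S$ be a homogeneous submanifold of a symmetric space of noncompact type. Its mean curvature flow is immortal if and only if $S$ is properly embedded and contractible. In that case $S_t$ converges smoothly, modulo isometries, to a homogeneous soliton. Otherwise $S_t$ converges in finite time to an orbit of smaller dimension.
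\end{theorem}

So far, even the rest points have been understood only in special spaces. They are totally geodesic in Euclidean and real hyperbolic spaces, by Di Scala and Olmos \cite{DS,DSO}. Alekseevsky and Di Scala \cite{ADS} studied them in general symmetric spaces, and Tamaru \cite{Ta} found examples in higher rank. Cidre-D\'iaz and Dom\'inguez-V\'azquez \cite{CD} recently classified them in complex hyperbolic spaces. Their paper is the starting point of ours.

The flow of orbits of compact groups was studied by Pacini \cite{Pa}. Liu and Terng \cite{LT} treated isoparametric submanifolds of Euclidean spaces and spheres. Singular Riemannian foliations with compact leaf space were considered in \cite{AR,ACG}, where a finite time singularity is shown to be a singular leaf. The results closest to ours are due to Koike, who worked in noncompact symmetric spaces. He proved collapse for certain curvature-adapted isoparametric submanifolds \cite{K1}, and analyzed the immortal flows of certain foliations given by solvable groups \cite{K2}. Theorem~\ref{th:short} is also the extrinsic counterpart of two themes in homogeneous Ricci flow, namely convergence to solitons and the dynamical Alekseevskii conjecture; see \cite{BL} and the recent preprint \cite{Ri}.

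To describe the limits we need some notation. Write $M=G/K$, where $G$ is the identity component of the isometry group and $K$ fixes $o\in M$. Congruence will always be under $G$. Let $\g g=\g k\oplus\g p$ be the Cartan decomposition, with involution $\theta$, and put $X^\top=-\theta X$. For a subspace $\g u\subset\g g$ with orthonormal basis $\{e_j\}$, set $\mu(\g u)=\sum_j[e_j,e_j^\top]\in\g p$. A \emph{critical pair} $(\g u,\g r)$ consists of
\begin{itemize}
\item a subalgebra $\g u$ of nilpotent elements, possibly zero, that is normalized by $\mu(\g u)$, and
\item a $\theta$-invariant subalgebra $\g r$ that normalizes $\g u$.
\end{itemize}
We denote by $S(\g u,\g r)$ the orbit through $o$ of the connected group with Lie algebra $\g r\oplus\g u$.

\begin{theorem}\label{th:sol}
The following are equivalent for a homogeneous submanifold $S$ of $M$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
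\item $S$ is a soliton.
\item $S_t$ is congruent to $S$ for some $t>0$.
\item $S$ is congruent to $S(\g u,\g r)$ for a critical pair $(\g u,\g r)$.
\end{enumerate}
The flow of $S(\g u,\g r)$ is given by the transvections $\exp(t\xi)$, where $\xi$ is the component of $\mu(\g u)$ orthogonal to $\g r$. In particular, $S(\g u,\g r)$ is minimal if and only if $\mu(\g u)\in\g r$.
\end{theorem}

The limit of an immortal flow depends only on the group. Let $\g h$ be the Lie algebra of $H$. Let $\g u^+$ be the span of the nilpotent Jordan parts of those elements of the radical of $\g h$ whose eigenvalues are purely imaginary.

\begin{theorem}\label{th:limit}
For each connected Lie subgroup $H$ of $G$ there is a critical pair $(\g u_\infty,\g r_\infty)$, with $\g u_\infty$ a limit of conjugates of $\g u^+$, that has the following property. For every immortal flow $S_t$ of $H$-orbits there are $g_t\in G$ such that $g_t^{-1}S_t\to S(\g u_\infty,\g r_\infty)$ in the pointed smooth topology.
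\end{theorem}

The pair is obtained algebraically, from the closed orbit in an explicit orbit closure (see \S\,\ref{sub:conv}). If we restart the flow after each collapse, then every $H$-orbit has at most finitely many singular times and ends at this same soliton. It also follows that any two soliton orbits of $H$, and in particular any two minimal orbits, are congruent.

Our main tool is a monotone quantity, inspired by the $\beta$-volume of B\"ohm and Lafuente \cite{BL} and built from Kempf's optimal destabilizing direction \cite{Ke}. The main obstacle comes from parabolic screw motions, as in the diagonal subgroups that occupy much of \cite{CD}. When they are present, the monotone quantity is unbounded below. We prove that the flow untwists such orbits at a doubly exponential rate, after which a different monotone quantity takes over.

Section~\ref{sec:pre} collects formulas for orbits and the algebraic facts that we need. Section~\ref{sec:proof} contains the proof of Theorem~\ref{th:sol}, followed by that of Theorems~\ref{th:short} and~\ref{th:limit}.

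\section{Preliminary results}\label{sec:pre}

In \S\,\ref{sub:orb} we compute the mean curvature of an orbit. In \S\,\ref{sub:alg} we isolate the screw motions of a subalgebra. In \S\,\ref{sub:known} we state the results that we import, and in \S\,\ref{sub:par} we attach a parabolic subgroup to a subalgebra of nilpotent elements. The letters $c,C,\kappa$ denote positive constants, which may depend on $M$, on $H$ and on the solution at hand.

\subsection{The mean curvature of an orbit}\label{sub:orb}

Let $\cB$ be the invariant form on $\g g$ that is a positive multiple of the Killing form on each simple ideal and induces the metric on $\g p\cong T_oM$. We use the inner product $\langle X,X'\rangle=\cB(X,X'^\top)$, for which $\ad X^\top$ is the adjoint of $\ad X$. Eigenvalues and Jordan parts refer to the adjoint representation.

We always write $X=x+y$ with $x\in\g p$ and $y\in\g k$. Viewed as a Killing field, $X$ has value $x$ and covariant derivative $\ad y$ at $o$. To compute at a point $g\cdot o$ we \emph{normalize}, that is, we replace $\g h$ by $\Ad(g^{-1})\g h$ and compute at $o$.

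Let $T=\g h_{\g p}$ be the tangent space of $H\cdot o$, of dimension $k$, and let $\g l=\g h\cap\g k$ be the isotropy algebra. Choose $X_i=x_i+y_i\in\g h\ominus\g l$ such that $\{x_i\}$ is an orthonormal basis of $T$, and put
\[
Z=Z(\g h)=\sum_i[y_i,x_i].
\]
Since $\II(x_i,x_j)=[y_i,x_j]^\perp$ (see \cite[\S\,2.2]{CD}), the mean curvature vector $\cH$ is the normal part of $Z$. For $X\in\g h$ we have $\langle Z,x\rangle=\sum_i\langle[X,X_i]_{\g p},x_i\rangle$. Thus
\begin{equation}\label{eq:Z}
\cH=Z^\perp,\qquad \langle Z,x\rangle=\tr(\ad X|_{\g h}).
\end{equation}

For a nonzero vector $w$ in an exterior power of $\g g$, put $f_w(g\cdot o)=\log|g^{-1}w|$. This function is convex and Lipschitz. Its gradient at $o$ is $-\mu(w)$, where $\langle\mu(w),A\rangle=\langle Aw,w\rangle/|w|^2$ for $A\in\g p$. If $w$ spans the top exterior power of a subspace $\g u$, we write $f_{\g u}$ and $\mu(\g u)$, in agreement with the introduction.

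Suppose that $|w|=1$ and that $\g h$ preserves $\R w$. Then $y_iw=\langle x_iw,w\rangle w-x_iw$, and hence
\begin{equation}\label{eq:key}
\langle\mu(w),Z(\g h)\rangle=-2\sum_i\langle x_iw,y_iw\rangle=2\sum_i\bigl(|x_iw|^2-\langle x_iw,w\rangle^2\bigr)\geq0 .
\end{equation}
Equality holds exactly when every $x_i$ preserves $\R w$.

The Jacobi identity gives
\begin{equation}\label{eq:jac}
\langle[X,X^\top],[X',X'^\top]\rangle=|[X,X'^\top]|^2-|[X,X']|^2 .
\end{equation}
Suppose that $X$ normalizes a subspace $\g u$ with orthonormal basis $\{e_j\}$. Then $\langle[X,e_i^\top],e_j^\top\rangle=-\langle e_i,[X,e_j]\rangle$, so summing \eqref{eq:jac} yields
\begin{equation}\label{eq:pos}
\langle\mu(\g u),[X,X^\top]\rangle=\sum_j\bigl|\text{component of }[X,e_j^\top]\text{ orthogonal to }\g u^\top\bigr|^2 .
\end{equation}
If $\g u$ is a subalgebra of nilpotent elements, then $\cB$ vanishes on $\g u$. Hence $\g u\perp\g u^\top$ and $Z(\g u)=\mu(\g u)$. In this case \eqref{eq:pos} is at least $\frac12|[X,X^\top]|^2$ for every unit vector $X\in\g u$.

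Let $\ve$ be the smallest singular value of the projection $\g h\ominus\g l\to T$, and let $D$ be the product of all its singular values. By normalizing, these become functions on $M$, with $\ve^k\leq D\leq\ve\leq1$. Put $F=f_{\g h}+\log D$. Along any curve on which the orbits have constant dimension,
\begin{equation}\label{eq:dF}
dF=-\langle Z,\cdot\rangle .
\end{equation}
Indeed, $D^2$ is the product of the nonzero eigenvalues of the form $R(X)=|x|^2$ with respect to $Q(X)=|X|^2$. As $2R-Q=\cB$ does not depend on the point, $dQ=2\,dR$ vanishes on $\g l$. Therefore $dF=\frac12\sum_i dR(X_i)$, which is \eqref{eq:dF}.

Now fix $p\in M$, and let $\Sigma$ be the set of points whose isotropy algebra in $\g h$ equals that of $p$. It is open in a totally geodesic submanifold, and $\cH$ is a smooth vector field tangent to it. The flow of $S=H\cdot p$ is $S_t=H\cdot p(t)$, where $p(t)$ is the maximal integral curve of $\cH$ with $p(0)=p$. This is the only solution whose second fundamental form is bounded on compact time intervals \cite{CY}. In particular, it does not depend on the group chosen to present $S$.

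\subsection{Screw motions}\label{sub:alg}

Let $\g u=\g u(\g h)$ be the largest ideal of $\g h$ consisting of nilpotent elements. Then $\cB(\g h,\g u)=0$, and $\g h/\g u=\g s\oplus\g z$ with $\g s$ semisimple and $\g z$ central.

On each composition factor of the $\g h$-module $\g g_{\mathbb C}$, the ideal $\g u$ acts trivially, $\g z$ acts by scalars, and $\g s$ acts with trace zero. Thus each $\zeta\in\g z$ has well-defined eigenvalues. They are averages of the eigenvalues of any $X\in\g h$ with $\g z$-component $\zeta$. The sum of their squared moduli defines a Euclidean norm $|\zeta|_0$ on $\g z$, and $|X|\geq c|\zeta|_0$ in every normalization. Let $\g z_e\subset\g z$ be the subspace where all eigenvalues are purely imaginary.

Let $\hat{\g h}$ be the algebraic hull of $\g h$, and let $\hat{\g u}=\g u(\hat{\g h})$. By Chevalley's theory \cite[\S\,7]{Bo}, $[\hat{\g h},\hat{\g h}]\subset\g h$ and $[\hat{\g h},\hat{\g u}]\subset\g u$. Hence $\hat{\g h}/\g u$ is the direct sum of $\g s$, a central toral algebra, and the central algebra $\hat{\g u}/\g u$. We call the component $\nu(X)\in\hat{\g u}/\g u$ of $X\in\g h$ its \emph{pitch}. It depends only on the $\g z$-component of $X$, and it vanishes if $X$ is semisimple. The semisimple part $X_s$ of $X$ satisfies
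\begin{equation}\label{eq:pitch}
X_s\equiv-\nu(X)\pmod{\g h}.
\end{equation}

The space $\g u^+$ of the introduction is given by $\g u^+/\g u=\nu(\g z_e)$. We say that $\g h$ is \emph{twisted} if $\g u^+\neq\g u$. For a subspace $\g w$ with $\g u\subset\g w\subset\g u^+$, the sum $\g h_{\g w}=\g h+\g w$ is a subalgebra having $\g h$ as an ideal. It satisfies $\g u(\g h_{\g w})=\g w$, it has the same $\g u^+$, and so it is twisted unless $\g w=\g u^+$. We write $\g h^+=\g h+\g u^+$.

For $N\in\g u^+$, the normal part $N^\perp$ of the Killing field $N$ is an $H$-invariant normal field on every orbit, because $[\g h,N]\subset\g u$.

\subsection{Known results}\label{sub:known}

We shall use the following.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item A minimal homogeneous submanifold of Euclidean space is an affine subspace \cite{DS}.
\item If the asymptotic slope of a convex Lipschitz function on $M$ is negative at some ideal point, then it attains its minimum at a unique ideal point \cite[\S\,3]{KLM}.
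\item For a linear action of a real reductive group, the closure of each orbit contains exactly one closed orbit. The zeros of the moment map in this closure form a single orbit of the maximal compact subgroup \cite[Theorem~1.1]{BLg}.
\item Let $\phi,\psi$ be continuous semialgebraic functions on a closed semialgebraic subset of $\R^n$, with $\phi=0$ wherever $\psi=0$. Then $|\phi(a)|\leq C(1+|a|)^C|\psi(a)|^\kappa$ \cite[\S\,2.6]{BCR}.
\item For an $n\times n$ matrix $A$ with eigenvalues $\lambda_i$, one has $\|A\|^2-\sum|\lambda_i|^2\leq C_n\|[A,A^*]\|$ in the Frobenius norm \cite{He}.
\end{enumerate}
To apply (D), we identify a point $q\in M$ with the corresponding inner product $Q_q$ on $\g g$. Then $M$ is a closed semialgebraic set, and $|Q_q|\leq Ce^{Cr}$, where $r=d(o,q)$.

\subsection{The optimal parabolic subgroup}\label{sub:par}

Given $\beta\in\g p$, let $\g g_0$ be its centralizer, and let $\g n$ be the sum of the positive eigenspaces of $\ad\beta$. Let $P=NG_0$ be the parabolic subgroup with Lie algebra $\g q=\g g_0\oplus\g n$. Write $K_0=K\cap G_0$ and $\g p_0=\g p\cap\g g_0$. Define $b\colon M\to\R$ by
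\[
b(n\exp(A)\cdot o)=-\langle\beta,A\rangle,\qquad n\in N,\ A\in\g p_0 .
\]
This is a multiple of a Busemann function. The group $P$ is transitive on $M$, and $\nabla b=-\beta$ whenever we normalize by an element of $P$.

The next lemma is a version of Kempf's theorem \cite{Ke}; see also \cite{BLg}.

\begin{lemma}\label{lem:par}
Let $\g u$ be a subalgebra of nilpotent elements, and let $v$ span its top exterior power. There is $\beta\in\g p$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The lowest $\beta$-weight component $v_0$ of $v$ has weight $|\beta|^2$.
\item For $g=ng_0\in P$ we have $|g^{-1}v|\geq|g_0^{-1}v_0|\geq c\,e^{b(g\cdot o)}$.
\item The normalizer $N_G(\g u)$ lies in $P$ and preserves $f_{\g u}-b$.
\item $\g u\subset\g n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\g u=0$, take $\beta=0$. Otherwise, for $A\in\g p$, let $m(A)$ be the least $A$-weight occurring in $v$. The asymptotic slope of $f_{\g u}$ along $\exp(tA)\cdot o$ is $-m(A)$. As $\g u$ lies in the nilradical of a parabolic subalgebra, $m(A)>0$ for some $A$. By (B), the quotient $m(A)/|A|$ is maximal in a unique direction. Choose $\beta$ in that direction with $m(\beta)=|\beta|^2$. This gives (a), and also $m(A)\leq|\beta||A|$ for all $A$. The normalizer changes $f_{\g u}$ by constants. So it fixes the ideal point of $\beta$, and therefore lies in $P$.

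Let $A\in\g p_0$, and let $m_0(A)$ be the least $A$-weight occurring in $v_0$. For small $s>0$ we have $m(\beta+sA)=|\beta|^2+s\,m_0(A)$. Hence $m_0(A)\leq\langle\beta,A\rangle$. Fix a maximal abelian subspace $\g a\subset\g p_0$. It follows that, for every $k_0\in K_0$, the vector $\beta$ lies in the convex hull of the $\g a$-weights of $k_0v_0$. By compactness of $K_0$, this stays true if we only count weight components of norm at least some $c>0$. Thus $|\exp(-A)k_0v_0|\geq c\,e^{-\langle\beta,A\rangle}$ for all $A\in\g a$. Since $G_0=K_0\exp(\g a)K_0$, this proves (b), whose first inequality is clear.

Each element of $N_G(\g u)$ changes $f_{\g u}-b$ by a constant. The constant is zero because this function is bounded below. This completes (c).

Finally, $v_0$ represents the graded subalgebra $\lim_{t\to\infty}\Ad(\exp(-t\beta))\g u$. By (b), the function $f_{v_0}-b$ is bounded below on $G_0\cdot o$, so its gradient is arbitrarily small somewhere. That is, the graded subalgebra has $G_0$-conjugates $\g u'$ with $\mu(\g u')$ arbitrarily close to $\beta$. If $\g u\not\subset\g n$, then $\g u'$ contains a unit vector $X\in\g g_0$, and \eqref{eq:pos} gives
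\[
\langle\mu(\g u')-\beta,[X,X^\top]\rangle\geq\tfrac12|[X,X^\top]|^2 .
\]
This is impossible, since $|[X,X^\top]|$ is bounded away from zero on unit nilpotent elements.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first derive the monotonicity formula and classify solitons. Then we analyze orbits that are close to collapse, show that the flow untwists, and prove convergence.

\subsection{Monotonicity and solitons}\label{sub:mon}

Let $\g h$ be any subalgebra, and apply Lemma~\ref{lem:par} to $\g u=\g u(\g h)$. Then $\g h\subset\g q$ and $\g h\cap\g n=\g u$. In this subsection we normalize only by elements of $P$. We choose the $X_i$ so that the first $\dim\g u$ of them lie in $\g u$ and the others are orthogonal to $\g u$. This is possible because $\cB(\g h,\g u)=0$.

Let $\Lambda$ be the nonnegative square root of $(\ad\beta)^2|_{\g p}$. For $X\in\g q$, decomposing into eigenvectors of $\ad\beta$ gives $\langle[y,x],\beta\rangle=\langle\Lambda x,x\rangle$. Therefore
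\begin{equation}\label{eq:def}
\langle Z-\beta,\beta\rangle=\bigl(\langle\mu(\g u),\beta\rangle-|\beta|^2\bigr)+\sum_{i>\dim\g u}\langle\Lambda x_i,x_i\rangle .
\end{equation}
All terms on the right are nonnegative, the first one by Lemma~\ref{lem:par}(a). We define
\[
\cL=F-b,\qquad \cE=\langle Z,Z-\beta\rangle=|Z-\beta|^2+\langle Z-\beta,\beta\rangle\geq|Z-\beta|^2 .
\]

\begin{proposition}\label{prop:mon}
The function $\cL$ is invariant under $N_G(\g h)$ and satisfies $\cL\geq\log D-C$. Along the flow,
\[
\tfrac{d}{dt}\cL=-\langle\cH,\cH-\beta\rangle=-\cE .
\]
\end{proposition}

\begin{proof}
Write $\cL=(f_{\g u}-b)+(f_{\g h}-f_{\g u})+\log D$. By Lemma~\ref{lem:par}, the first summand is invariant and bounded below. The normalizer preserves the Killing form of $\g s$ and the norm $|\cdot|_0$, so it acts on $\g h/\g u$ with determinant $\pm1$. Hence the second summand is invariant, and so is the third.

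The second summand is the logarithm of the volume element of $\g h/\g u$. This is at least the volume element of the projection $\bar{\g h}\cong\g s\oplus\g z$ of $\g h$ to $\g g_0$. On $\g s$, the form $\cB$ is nondegenerate and $|\cB(X,X')|\leq|X||X'|$. On $\bar{\g h}/\g s$, the quotient norm is at least $c|\cdot|_0$. So the volume element of $\bar{\g h}$ is bounded below.

Differentiating the invariance of $f_{\g u}-b$ gives $\langle\beta,x\rangle=\tr(\ad X|_{\g u})=\tr(\ad X|_{\g h})$ for $X\in\g h$. By \eqref{eq:Z}, the vector $Z-\beta$ is normal. The formula for $\frac d{dt}\cL$ now follows from \eqref{eq:dF}.
\end{proof}

We state the equality case in a form that passes to limits.

\begin{lemma}\label{lem:rigid}
Let $\g h\subset\g q$ be a subalgebra. Let $\g u\subset\g n$ be an ideal of $\g h$ whose top exterior power involves only $\beta$-weights $\geq|\beta|^2$. Suppose that $Z(\g h)=\beta$. Then $\mu(\g u)=\beta$ and $\g h=\g h_0\oplus\g u$, where $\g h_0=\g h\cap\g g_0$. Moreover, $\g r=\g h_0+\g h_0^\top$ is a subalgebra having $\g h_0$ as an ideal, the pair $(\g u,\g r)$ is critical, and $H\cdot o=S(\g u,\g r)$.
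\end{lemma}

\begin{proof}
All terms in \eqref{eq:def} vanish. Hence $\beta$ normalizes $\g u$, and $X_i\in\g g_0$ for $i>\dim\g u$. As $\g l\subset\g q\cap\g k\subset\g g_0$, we get $\g h=\g h_0\oplus\g u$ and $Z(\g h_0)=\beta-\mu(\g u)$.

We have $\langle\beta,Z(\g h_0)\rangle=0$, while $\langle\mu(\g u),Z(\g h_0)\rangle\geq0$ by \eqref{eq:key}. Thus $-|Z(\g h_0)|^2\geq0$, so $Z(\g h_0)=0$ and $\mu(\g u)=\beta$. By the equality case of \eqref{eq:key}, the space $(\g h_0)_{\g p}$ normalizes both $\g u$ and $\g h_0$. Then so does $\g h_0^\top$. Since $\g r_{\g p}=(\g h_0)_{\g p}$, the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sol}]
Clearly (a) implies (b). Assume that $S_t=gS$ with $t>0$, and let $\g h$ consist of all Killing fields tangent to $S$. They are also tangent to $S_t$. By dimension they are all the Killing fields tangent to $S_t$, so $g$ normalizes $\g h$. By Proposition~\ref{prop:mon}, $\cL(p(t))=\cL(p)$, and hence $\cE=0$ at $p$. Lemma~\ref{lem:rigid} gives (c).

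Now let $(\g u,\g r)$ be critical, and put $\beta=\mu(\g u)$. By \eqref{eq:pos}, the eigenvalues of $\ad\beta$ on $\g u$ are positive. The elements of $\g r\cap\g k$ commute with $\beta$, by equivariance of $\mu$. The elements $x\in\g r\cap\g p$ have $v$ as an eigenvector. So $\langle\beta,[x,y]\rangle=\langle[x,y]v,v\rangle/|v|^2=0$ for all $y\in\g k$, which means that $[x,\beta]=0$. Thus $\g r\subset\g g_0$ and $Z(\g r\oplus\g u)=\beta$.

The mean curvature is therefore the component $\xi$ of $\beta$ orthogonal to $\g r$. The projection of $\beta$ to $\g r$ is central in $\g r$, so $\xi$ normalizes $\g r\oplus\g u$. Consequently $p(t)=\exp(t\xi)\cdot o$ and $S_t=\exp(t\xi)S$.
\end{proof}

\begin{remark}
Let $M$ have rank one, with Iwasawa algebra $\g a\oplus\g g_\alpha\oplus\g g_{2\alpha}$. If $\g u=0$, then $S(\g u,\g r)$ is totally geodesic. Otherwise, up to conjugacy, $\g u$ is any graded subalgebra of $\g g_\alpha\oplus\g g_{2\alpha}$, and $\g r_{\g p}$ is $0$ or $\g a$. The second option gives the minimal orbits. For $\mathbb CH^n$ this recovers \cite[Theorem~2]{CD}.
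\end{remark}

The next lemma shows that $\cL$ decreases at a definite rate when $\g h$ is twisted.

\begin{lemma}\label{lem:rate}
There is $c>0$ such that, at any point where $\cE<c$, every $\zeta\in\g z_e$ has a lift in the isotropy algebra. In particular, if $\g h$ is twisted, then $\cE\geq c$ everywhere.
\end{lemma}

\begin{proof}
Let $X\in\g h$ be the lift of $\zeta\in\g z_e$ that is orthogonal to $\g u$. Suppose that $x\neq0$, and scale so that $|x|=1$. Put $m=[y,x]=\frac12[X,X^\top]$ and $\mu=\mu(\g u)$. As $X$ has imaginary eigenvalues, the sum of their squared moduli is $\|\ad y\|^2-\|\ad x\|^2$. So (E) gives $|m|\geq c$.

The element $X$ commutes with $\g l$, since its lift orthogonal to $\g u$ is unique. Hence subtracting its $\g l$-component does not change $m$, and we may use $X$ as one of the $X_i$ when computing $Z$. For $i>\dim\g u$, let $E_i=[X_i,X]\in\g u$. By \eqref{eq:jac},
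\[
\langle m,Z\rangle\geq\langle m,\mu\rangle+|m|^2-\tfrac14\sum|E_i|^2 .
\]
For $e\in\g u$ we have $\langle[X,e^\top],X_i\rangle=0$ and $\langle[X,e^\top],X_i^\top\rangle=\langle E_i,e\rangle$. So $\langle[X,e^\top],x_i\rangle=\frac12\langle E_i,e\rangle$. These $x_i$ are orthonormal and orthogonal to $\g u^\top$. Thus \eqref{eq:pos} yields $\langle m,\mu\rangle\geq\frac18\sum|E_i|^2$.

Combining the two inequalities, and using $\langle m,\beta\rangle=\langle\Lambda x,x\rangle\leq\cE$, we obtain
\[
|m|^2\leq\langle m,Z+\mu\rangle\leq|m|\bigl(|Z-\beta|+|\mu-\beta|\bigr)+2\cE .
\]
By \eqref{eq:key}, $\langle\mu,Z\rangle\geq\langle\mu,Z(\g u)\rangle=|\mu|^2$. Together with $\langle\mu,\beta\rangle\geq|\beta|^2$, this gives $|\mu-\beta|^2\leq\langle\mu,Z-\beta\rangle\leq C\sqrt{\cE}$. Since $|m|\geq c$, we conclude that $\cE$ is bounded below by a positive constant.

The last assertion holds because elements of an isotropy algebra have zero pitch.
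\end{proof}

\subsection{Orbits close to collapse}

For a finite set $\cN\subset\g u^+$, put $\sigma_{\cN}=\sum_{N\in\cN}|N^\perp|^2$.

\begin{lemma}\label{lem:blow}
Let $\g h$ be any subalgebra.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $|\cH|\to\infty$ along any bounded sequence of points with $\ve\to0$.
\item If $\g h$ is not twisted, then $\ve(1+|\cH|)\geq c$ on $M$.
\item If $\g h$ is twisted, there are finitely many finite sets $\cN\subset\g u^+$, none contained in $\g u$, such that at every point one of them satisfies
\[
\sum_{N\in\cN}|\nabla^\perp N^\perp|^2\geq\bigl(c\,\ve^{-2}-C(1+|\cH|^2)\bigr)\sigma_{\cN}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first define the sets $\cN$. Fix representatives $\g c$ of the finitely many conjugacy classes of Cartan subalgebras of $\g h$, and let $\lambda$ run over the weights of $\g c$ on $\g g_{\mathbb C}$. For $W\in\g c$ with imaginary eigenvalues, let $\g c_W$ consist of all $W'\in\g c$ with imaginary eigenvalues such that $\lambda(W')=\lambda'(W')$ whenever $\lambda(W)=\lambda'(W)$. There are finitely many such subspaces. Whenever $\nu(\g c_W)\neq0$, choose $\cN\subset\g u^+$ representing a basis of it. If $\g h$ is twisted, we also include one further set $\{N\}$ with $N\in\g u^+\setminus\g u$, so that the collection is not empty.

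If one of the three assertions fails, there are points $p_n$ with $\ve_n\to0$ and $\ve_n|\cH|\to0$ that witness the failure. We shall show that any such sequence is unbounded, and that it has a subsequence along which one fixed $\cN$ satisfies
\begin{equation}\label{eq:rot}
\sum_{N\in\cN}|\nabla^\perp N^\perp|^2\geq c\,\ve_n^{-2}\sigma_{\cN}.
\end{equation}
This proves all three assertions. We pass to subsequences freely. Let $\g h_n$ be the normalization of $\g h$ at $p_n$, with isotropy algebra $\g l_n$.

\smallskip
\textit{Step 1: the Euclidean limit.}
Dilate $M$ by $1/\ve_n$ about $o$. The limit is the Euclidean space $\g p$, and a Killing field $X$ is asymptotically $\delta_nX=y+x/\ve_n\in\g k\ltimes\g p$. On $\g h_n\ominus\g l_n$ we have $|y|\leq|x|/\ve_n$. Hence the spaces $\delta_n\g h_n$ converge to a subalgebra $\g e\subset\g k\ltimes\g p$ with isotropy $\g l_\infty=\lim\g l_n$, and the dilated orbits converge smoothly to its orbit through $0$. This orbit is minimal, so by (A) it is a linear subspace $T$.

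Let $\g k'\subset\g k$ be the algebra of linear parts of $\g e$, and let $V\subset T$ be the space of translations in $\g e$. By the definition of $\ve_n$, the algebra $\g k'$ is strictly larger than $\g l_\infty$. Counting dimensions gives $V\neq T$.

We claim that some $Y\in\g k'$ is not the linear part of any element of $\g e$ that has a zero. Suppose otherwise. Then the compact algebra $\g k'=\g e/V$ acts transitively on $T/V$ by Killing fields, each of which has a zero. Its center has a common zero, so it acts trivially. Its semisimple part has a fixed point. Hence $T/V$ is a point, a contradiction.

\smallskip
\textit{Step 2: semisimple elements near $Y$.}
Choose regular elements $X_n\in\g h_n$ with $\delta_nX_n\to Y+x\in\g e$. Then $X_n=\Ad(a_n)W_n$, where $W_n$ lies in a fixed $\g c$, and $a_n$ is an element of $H$ followed by the normalization. There is $W\in\g c$ with $\lambda(W_n)\to\lambda(W)$ for all $\lambda$. These limits are the eigenvalues of $Y$.

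For $W'\in\g c_W$, put $Y_n(W')=\Ad(a_n)W'_s$. For large $n$ we have $\ad Y_n(W')=\varphi(\ad X_n)$, where $\varphi$ is locally constant near the spectrum of $\ad Y$ and $\varphi(\lambda(W))=\lambda(W')$. So the $Y_n(W')$ are bounded, and $Y_n:=Y_n(W)$ tends to $Y$. Also $\ad Y_n(W')=\varphi(\ad Y_n)$ is skew-adjoint wherever $\ad Y_n$ is. Thus $Y_n(W')$ vanishes at every zero of $Y_n$.

The operator $\ad X_n$ is within $O(\ve_n)$ of a skew-adjoint one. So its spectral projections for the clusters of eigenvalues are within $O(\ve_n)$ of orthogonal projections. It follows that $d(o,\exp(sY_n)\cdot o)=O(\ve_n)$ uniformly in $s$. By Cartan's fixed point theorem, $Y_n$ has a zero within distance $O(\ve_n)$ of $o$. Hence $\delta_nY_n$ converges to a Euclidean Killing field $E$ with linear part $Y$ and with a zero.

If $\nu(W)=0$, then $Y_n\in\g h_n$ by \eqref{eq:pitch}. Then $E\in\g e$, contrary to the choice of $Y$. Therefore $\nu(W)\neq0$, and $\g c_W$ defines one of our sets $\cN$.

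The $\g z$-components of $W_n$ converge to that of $W$, since they are determined by the eigenvalues. If $(p_n)$ were bounded, the unnormalized $X_n$ would subconverge to an element of an isotropy algebra of $\g h$. That element would have pitch $\nu(W)\neq0$, which is impossible. So $(p_n)$ is unbounded.

\smallskip
\textit{Step 3: proof of \eqref{eq:rot}.}
Let $I\subset\g p$ be the image of $\ad Y$. As $T$ is $Y$-invariant, $I=(I\cap T)\oplus(I\cap T^\perp)$. The field $E$ commutes with $Y+x$ and has a zero, so its translation part is the $I$-component of $x$. This lies in $T$, and thus $E$ has a zero in $T$.

At a point near $o$, consider the vector pointing to the nearest zero of $Y_n$. We identify tangent spaces by parallel transport from $o$. After dilation, the $(I\cap T)$-component of this vector, as a function on the orbit, converges smoothly to a submersion $T\to I\cap T$ that has a zero. Hence the orbit contains a point $p_n'$, at distance $O(\ve_n)$ from $o$, where the vector is orthogonal to $I\cap T$. Call it $v_n$. It is also normal to the zero set of $Y_n$. So it lies in $I\cap T^\perp$ up to $o(|v_n|)$.

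At $p_n'$ we therefore have
\[
Y_n^\perp=-[Y,v_n]+o(|v_n|),\qquad |Y_n(W')^\perp|\leq C|v_n|
\]
for each fixed $W'\in\g c_W$. By \eqref{eq:pitch}, $Y_n(W')^\perp=-\nu(W')^\perp$. So $\sigma_{\cN}\leq C|v_n|^2$, and $Y_n^\perp$ is a fixed linear combination of the invariant fields $N^\perp$ with $N\in\cN$. Invariance gives
\[
\nabla^\perp_{X_n}Y_n^\perp=(\nabla_{Y_n^\perp}X_n)^\perp=-[Y,[Y,v_n]]+o(|v_n|).
\]
This has length at least $c|v_n|$, while $|X_n(p_n')|=O(\ve_n)$. So \eqref{eq:rot} holds at $p_n'$, and by invariance at $p_n$.
\end{proof}

The next lemma is an extrinsic analogue of the gap theorem in \cite{BLS}.

\begin{lemma}\label{lem:gap}
Every homogeneous submanifold of $M$ satisfies $|\II|\leq C(1+|\cH|)$. Along the flow, for any finite $\cN\subset\g u^+$,
\begin{equation}\label{eq:sigma}
\tfrac d{dt}\sigma_{\cN}\leq-2\sum_{N\in\cN}|\nabla^\perp N^\perp|^2+C(1+|\cH|^2)\sigma_{\cN}.
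\end{equation}
\end{lemma}

\begin{proof}
Suppose that $|\II|/(1+|\cH|)\to\infty$ along a sequence of orbits, and dilate so that $|\II|\equiv1$. As pointed immersions, they subconverge in $C^{1,\alpha}$ to a complete immersed submanifold of Euclidean space. The mean curvatures tend to zero uniformly, so the limit is minimal. The interior $W^{2,2}$ estimate, applied to differences of local graph functions, shows that second derivatives converge in $L^2_{\mathrm{loc}}$. Thus the limit has $|\II|\equiv1$. It is homogeneous, because isometries that move the base point a bounded dilated distance subconverge to Euclidean isometries. This contradicts (A).

The normal part $\eta$ of a Killing field solves the linearized flow equation. If $\eta$ has constant length on each $S_t$, this gives
\[
\tfrac12\tfrac d{dt}|\eta|^2=-|\nabla^\perp\eta|^2+|\langle\II,\eta\rangle|^2+\sum_i\langle R(\eta,x_i)x_i,\eta\rangle ,
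\]
where $R$ is the curvature tensor of $M$. The last term is nonpositive, and \eqref{eq:sigma} follows.
\end{proof}

\begin{lemma}\label{lem:growth}
If the maximal time is finite, then $p(t)$ converges to a point whose orbit has smaller dimension. If the flow is immortal, then
\[
d(o,p(t))+|\log D(p(t))|+\int_0^t|\cH|^2\leq C(1+t).
\]
\end{lemma}

\begin{proof}
Both $D$ and $(1+|\cH|)^{-1}$ extend continuously by zero to the boundary of $\Sigma$, the latter by Lemma~\ref{lem:blow}(a). By (D), there is $A>0$ such that the function $\Xi=-\log D-Ar$ satisfies $1+|\cH|\geq c\,e^{\kappa\Xi}$. Since $f_{\g h}$ and $r$ are Lipschitz, \eqref{eq:dF} gives $\Xi'\geq|\cH|^2-C|\cH|$ along the flow.

Thus, once $\Xi$ exceeds a certain constant, we have $\Xi'\geq\frac12|\cH|^2$ and $|\cH|\geq c\,e^{\kappa\Xi}$ from then on. In that case the maximal time is finite, and
\[
\int|\cH|\,dt\leq C\int e^{-\kappa\Xi}\,d\Xi<\infty .
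\]
So $p(t)$ converges. By maximality, the limit lies on the boundary of $\Sigma$, where the isotropy algebra is larger.

Otherwise $\log D\geq-C(1+r)$ at all times. Then $\int_0^t|\cH|^2=F(p)-F(p(t))\leq C(1+r)$. On the other hand, $r\leq C+(t\int_0^t|\cH|^2)^{1/2}$. Hence $r\leq C(1+t)$. The solution stays in a compact subset of $\Sigma$ on bounded time intervals, so it is immortal, and the stated bounds hold.
\end{proof}

\subsection{Untwisting}

For $\g u\subset\g w\subset\g u^+$, let $\Sigma_{\g w}\subset\Sigma$ be the semialgebraic set where all elements of $\g w$ are tangent to the $H$-orbit. At such points the orbits of $\g h$ and $\g h_{\g w}$ coincide. We mark objects associated with $\g h_{\g w}$ by the subscript $\g w$.

On $\Sigma_{\g w}$ we have $Z(\g h)=Z(\g h_{\g w})$, by \eqref{eq:Z} and $[\g h,\g h_{\g w}]\subset\g h$. So \eqref{eq:dF} shows that $F-F_{\g w}$ is constant on each of the finitely many connected components of $\Sigma_{\g w}$. Hence
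\begin{equation}\label{eq:FF}
|F-F_{\g w}|\leq C\quad\text{on }\Sigma_{\g w}.
\end{equation}

Consider an immortal flow and a large time $t_0$. We call a quantity \emph{negligible} if it is $O(\exp(-e^{ct_0}))$ for some $c>0$. Embed $\Sigma$ as a closed semialgebraic set by $q\mapsto(Q_q,1/D(q))$. By Lemma~\ref{lem:growth}, the point $p(t)$ has norm at most $e^{Ct}$ in this embedding.

We apply (D) twice, first on $\Sigma$ to the distance from $\Sigma_{\g w}$ (truncated at $1$), and then on $\Sigma\times\Sigma$. This gives the following \emph{transfer principle}. Suppose that $\g w=\g u+\operatorname{span}\cN$, and that $\sigma_{\cN}(p(t))$ is negligible at a time $t\leq Ct_0$. Then there is $q(t)\in\Sigma_{\g w}$ at negligible distance from $p(t)$. Moreover, any given continuous semialgebraic function on $\Sigma$ takes values at $p(t)$ and $q(t)$ whose difference is negligible. This applies to $e^{\pm F}$, to $|\cH|$, to each $\sigma_{\cN'}$, and to the derivatives of $\sigma_{\cN'}$ and of $F-b_{\g w}$ along $\cH$.

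\begin{proposition}\label{prop:untwist}
If the flow is immortal, then for all large $t$ there is $q(t)\in\Sigma_{\g u^+}$ with $d(p(t),q(t))\leq\exp(-e^{ct})$. The transfer principle holds for $p(t)$ and $q(t)$, with $t_0=t$.
\end{proposition}

\begin{proof}
Fix a large $t_0$. We enlarge a finite set $\cN\subset\g u^+$ step by step, starting from $\cN=\emptyset$. At each step, $\cN$ will belong to a finite list that is independent of $t_0$.

Suppose that $\sigma_{\cN}$ is negligible at some time $t_1\in[t_0,C_1t_0]$, and that $\g w=\g u+\operatorname{span}\cN$ is not $\g u^+$. By \eqref{eq:sigma} and Lemma~\ref{lem:growth}, $\sigma_{\cN}$ grows at most by a factor $e^{Ct}$ up to time $t$. So it stays negligible up to any fixed multiple of $t_0$. During this period we have points $q(t)\in\Sigma_{\g w}$ as above.

The algebra $\g h_{\g w}$ is twisted. By Proposition~\ref{prop:mon} and Lemma~\ref{lem:rate}, the derivative of $F-b_{\g w}$ along $\cH$ is at most $-c$ at $q(t)$. By transfer, it is at most $-c/2$ at $p(t)$. At time $t_1$ we have $F-b_{\g w}\leq Ct_0$. Hence there is $C_2$ such that $F-b_{\g w}\leq-t_0$ on the interval $J=[C_2t_0,C_2t_0+1]$. By \eqref{eq:FF} and the lower bound in Proposition~\ref{prop:mon},
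\[
\ve_{\g w}(q(t))^{-2}\geq e^{ct_0}\qquad(t\in J).
\]

Apply Lemma~\ref{lem:blow}(c) to $\g h_{\g w}$ at $q(t)$, combine it with \eqref{eq:sigma}, and transfer to $p(t)$. For each $t\in J$, one of finitely many sets $\cN'\not\subset\g w$ then satisfies
\[
\tfrac d{dt}\sigma_{\cN'}\leq\bigl(-c\,e^{ct_0}+C(1+|\cH|^2)\bigr)\sigma_{\cN'}+\text{a negligible term}.
\]
Some $\cN'$ does so on a subset of $J$ whose measure is bounded below. On the rest of $J$ we use \eqref{eq:sigma}. We know that $\int_J|\cH|^2\leq Ct_0$, and that $\sigma_{\cN'}\leq e^{Ct_0}$ at the start of $J$. So Gronwall's inequality shows that $\sigma_{\cN'}$ is negligible at the end of $J$. We replace $\cN$ by $\cN\cup\cN'$, which strictly increases $\g w$.

After at most $\dim(\g u^+/\g u)$ steps we reach $\g w=\g u^+$. This happens by time $C_3t_0$, with $C_3$ independent of $t_0$. The function $\sigma_{\cN}$ is then still negligible at time $C_3t_0$. Taking $t_0=t/C_3$ proves the proposition.
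\end{proof}

\subsection{Convergence}\label{sub:conv}

\begin{proof}[Proof of Theorems~\ref{th:short} and~\ref{th:limit}]
Suppose first that the maximal time is finite. By Lemma~\ref{lem:growth}, $p(t)$ tends to a point $p_*$ with larger isotropy algebra, and $S_t$ converges to $H\cdot p_*$.

We claim that $S$ is not both properly embedded and contractible. If it were, it would be an orbit of the closure $\bar H$, and the isotropy group $\bar H_p$ would be a maximal compact subgroup of $\bar H$. Since $\bar H$ normalizes $H$, it commutes with the flow. So $\bar H_p$ fixes $p_*$. Maximality gives $\bar H_{p_*}=\bar H_p$, a contradiction.

From now on the flow is immortal, and $q(t)$ is given by Proposition~\ref{prop:untwist}. The objects $\beta$, $b$, $P$, $v_0$, $\cE$, $\g s$ and $\g z$ will refer to the untwisted algebra $\g h^+$, and we write $\ve^+$, $D^+$ for its functions $\ve$, $D$.

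\smallskip
\textit{Step 1: no collapse at infinite time.}
Put $\Delta(t)=(F-f_{\g h^+})(p(t))$. By \eqref{eq:FF} and transfer, $\Delta(t)$ differs from $\log D^+(q(t))$ by a bounded amount. So Lemma~\ref{lem:blow}(b) gives $1+|\cH|\geq c\,e^{-\Delta/k}$ for large $t$. We also have $\Delta'\leq-|\cH|^2+C|\cH|$. If $\Delta$ fell below a certain constant at a large time, it would therefore reach $-\infty$ in finite time, which is absurd. Hence $\ve^+(q(t))\geq c$, and $|\cH|$ is bounded.

\smallskip
\textit{Step 2: all limits are solitons.}
By Proposition~\ref{prop:mon}, \eqref{eq:FF} and Step~1, the function $(F-b)(p(t))$ is bounded below. Its derivative is $-\cE(q(t))$ up to an integrable error. So it is also bounded above, and $\cE(q(t))$ is integrable.

Write $q(t)=g_t\cdot o$ with $g_t\in P$. Put $\g h_t=\Ad(g_t^{-1})\g h^+$ and $\g u_t=\Ad(g_t^{-1})\g u^+$. Consider the subalgebras of $\g q$ with the same dimension and the same isotropy dimension as $\g h_t$, and with $\ve\geq c$. They form a compact set. On this set $Z$ is continuous, and the orbit through $o$ depends continuously on the subalgebra in the pointed smooth topology.

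The curve $p(t)$ is Lipschitz and $d(p(t),q(t))\to0$. So $\cE(q(t))$ is asymptotically uniformly continuous, and being integrable it tends to $0$. By Lemma~\ref{lem:rigid}, every limit point of $(\g h_t,\g u_t)$ has the form $(\g h_0\oplus\g u_\infty,\g u_\infty)$. Here $\mu(\g u_\infty)=\beta$, and $\g h_0$ is an ideal of the reductive algebra $\g r_\infty=\g h_0+\g h_0^\top$. The limit orbit is $S(\g u_\infty,\g r_\infty)$.

The simple ideals of $\g h_0$ are $\theta$-invariant, and its central elements commute with their transposes. In particular $\mu(\g h_0)=0$.

\smallskip
\textit{Step 3: the limit is unique.}
Let $\bar v$ span the top exterior power of the projection of $\g h^+$ to $\g g_0$. Write $g_t=n_tg_{0,t}$, and put
\[
w_t=e^{-b(q(t))}\,g_{0,t}^{-1}v_0\otimes g_{0,t}^{-1}\bar v .
\]
These vectors lie in the orbit of $v_0\otimes\bar v$ for a linear action of $G_0$, namely the standard one multiplied by a character. The moment map of this action is $\mu-\beta$ on the first factor plus $\mu$ on the second.

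By Lemma~\ref{lem:par}(b) and the proof of Proposition~\ref{prop:mon},
\[
c\leq|w_t|\leq C\exp\bigl((f_{\g h^+}-b)(q(t))\bigr).
\]
The right-hand side is bounded, by Steps~1 and~2. So along any convergent sequence $(\g h_t,\g u_t)$, the vectors $w_t$ subconverge to a nonzero tensor product of generators for $\g u_\infty$ and $\g h_0$. Its moment map is $\mu(\g u_\infty)-\beta+\mu(\g h_0)=0$.

By (C), all these limits form a single $K_0$-orbit, which lies in the unique closed orbit in the closure of $G_0\cdot(v_0\otimes\bar v)$. This orbit depends only on $\g h$. After multiplying $g_t$ by elements of $K_0$, we conclude that $g_t^{-1}(H\cdot q(t))$ converges smoothly to one soliton $S(\g u_\infty,\g r_\infty)$, independent of the initial orbit.

\smallskip
\textit{Step 4: the topology of $H\cdot q(t)$.}
Let $\g s_t\cong\g s$ be the semisimple part of the projection of $\g h_t$ to $\g g_0$. A limit $\g s_\infty$ of the $\g s_t$ is an ideal of $\g h_0$. For $X\in\g s_t$, the spectral radius of $\ad X$ on $\g g$ is at most a fixed multiple of its spectral radius on $\g s_t$. Hence a central element of $\g s_\infty$ is nilpotent. It also commutes with its transpose, so it is zero.

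Thus $\g s_\infty$ is semisimple and $\theta$-invariant, and its Killing form has the same signature as that of $\g s$. So $\dim(\g s_\infty\cap\g k)$ is the dimension of a maximal compact subalgebra $\g k_{\g s}$ of $\g s$. By Lemma~\ref{lem:rate}, for large $t$ the isotropy algebra of $\g h_t$ contains a copy of $\g z_e$ that commutes with $\g s_t$.

The isotropy dimension does not change in the limit, so it is at least $\dim\g k_{\g s}+\dim\g z_e$. On the other hand, the isotropy algebra of $\g h^+$ at $q(t)$ embeds in $\g s\oplus\g z_e$ as a compact subalgebra. Its image is therefore $\g k_{\g s}\oplus\g z_e$, for a suitable choice of $\g k_{\g s}$.

Take an Iwasawa decomposition $\g s=\g k_{\g s}\oplus\g a_{\g s}\oplus\g n_{\g s}$ and a complement $\g z'$ of $\g z_e$ in $\g z$. The preimage $\g h'\subset\g h^+$ of $\g a_{\g s}\oplus\g n_{\g s}\oplus\g z'$ is a solvable complement of the isotropy algebra. The real parts of its weights vanish simultaneously only on the preimage of $\g n_{\g s}$, which consists of nilpotent elements. Hence the corresponding group $H'$ is an extension of a vector group by a unipotent group. It is closed, has no nontrivial compact subgroup, and is diffeomorphic to $\R^k$. Its orbit through $q(t)$ is open and closed in $H\cdot q(t)$. So $H\cdot q(t)$ is a properly embedded copy of $\R^k$.

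\smallskip
\textit{Step 5: return to $S_t$.}
Write $q=q(t)$. As $H\cdot q$ is simply connected, the isotropy group $H_q$ is connected. It fixes $p(t)$ and $p$, because these points lie in $\Sigma$. The map $h\cdot q\mapsto h\cdot p$ moves all points by the same distance, so it is proper. It is also a covering of $S$, with finite deck group $H_p/H_q$. A nontrivial finite group cannot act freely on $\R^k$. Therefore $S$ is properly embedded and diffeomorphic to $\R^k$.

Finally, the map $h\cdot q\mapsto h\cdot p(t)$ is the exponential of an $H$-invariant vector field along $H\cdot q$, whose length is at most $\exp(-e^{ct})$. By invariance, the $j$-th covariant derivative of this field is at most $C_j\ve(q)^{-j}$ times its length. Here $\ve(q)\geq e^{-Ct}$, by Lemma~\ref{lem:growth} and transfer. So $S_t$ and $H\cdot q(t)$ become close in every $C^j$ norm. By Step~3, $g_t^{-1}S_t$ converges smoothly to $S(\g u_\infty,\g r_\infty)$.
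\end{proof}

\end{document}
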